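# A short proof of local $L_p$–$L_q$ well-posedness for isothermal compressible mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local well-posedness theorem of Piasecki, Shibata and Zatorska for compressible mixtures with cross-diffusion, in possibly unbounded uniform $C^3$ domains. The only parabolic theory we quote is maximal regularity for the heat and Lamé equations with constant coefficients and homogeneous boundary conditions. Variable coefficients are handled by covering their range with finitely many balls. One weighted energy inequality then gives both contraction and uniqueness. The restriction $2/p+3/q<1$ is not needed.

## 1. The theorem

### 1.1 Setting

Let $\Omega\subset\mathbb R^3$ be a uniform $C^3$ domain with boundary $\Gamma$ and outer normal $\mathbf n$. Fix $n\ge2$, molar masses $m_k>0$, and viscosities with $\mu>0$ and $\mu+\nu>0$. As in [1], the partial densities $\rho_1,\dots,\rho_n>0$ are replaced by $z=(\rho,h)=\Psi(\rho_1,\dots,\rho_n)$, where

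$$\rho=\sum_{k=1}^n\rho_k,\qquad h_k=\frac{\log\rho_{k+1}}{m_{k+1}}-\frac{\log\rho_1}{m_1}\quad(1\le k\le n-1).$$

Put $P=\sum\rho_k/m_k$ and $\Sigma=\sum m_k\rho_k$. For $1\le k,l\le n-1$ put $c_k=m_{k+1}\rho_{k+1}$ and

$$g_k=\rho_{k+1}-\frac{c_k\rho}{\Sigma},\qquad R_{kl}=c_k\delta_{kl}-\frac{c_kc_l}{\Sigma},\qquad B_{kl}=\frac{\rho_{k+1}\rho_{l+1}D_{k+1,l+1}}{P}.$$

The diffusion matrix $D$ is a locally Lipschitz function of the partial densities. It is symmetric and positive semidefinite, with kernel spanned by $(\rho_1,\dots,\rho_n)$.

In [1] the Lipschitz condition is written as $\|\nabla D\|_q\le C\sum_j\|\nabla\rho_j\|_q$. Applied to the density field $\xi+\phi(x)(\xi'-\xi)$, with a fixed bump function $\phi$, this gives $|D(\xi)-D(\xi')|\le C|\xi-\xi'|$ by Morrey's inequality.

The system is

$$\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla P=\mu\Delta u+(\mu+\nu)\nabla\operatorname{div}u,\\
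&R(\partial_th+u\cdot\nabla h)+g\operatorname{div}u=\operatorname{div}(B\nabla h),\\
&u=0,\quad B\,\partial_{\mathbf n}h=0\ \text{ on }\Gamma,\qquad(\rho,u,h)|_{t=0}=(\rho^0,u^0,h^0).
\end{aligned}\tag{1}$$

By Lemma 2 below, $\nabla P=(\rho/\Sigma)\nabla\rho+\sum g_k\nabla h_k$, which is the form used in [1]. By the same lemma $B$ is invertible, so the boundary condition for $h$ is $\partial_{\mathbf n}h=0$.

Write $w=(u,h)$, $\|\cdot\|_q=\|\cdot\|_{L_q(\Omega)}$, $L_pW^k_q=L_p(0,T;W^k_q(\Omega))$, and so on. Let $\mathbb F=L_pL_q$ and $\mathbb W=W^1_pL_q\cap L_pW^2_q$. For $p>2$ we have $\mathbb W\subset C([0,T];W^1_q)$, and we use the norm

$$\|w\|_{\mathbb W}=\|\partial_tw\|_{\mathbb F}+\|w\|_{L_pW^2_q}+\|w\|_{L_\infty W^1_q}.$$

Let $\mathbb E=\{w\in\mathbb W: u=0,\ \partial_{\mathbf n}h=0\text{ on }\Gamma\}$. Let $\mathcal I$ be the space of $w^0=(u^0,h^0)\in B^{2-2/p}_{q,p}(\Omega)$ with $u^0|_\Gamma=0$ and, if $2/p+1/q<1$, also $\partial_{\mathbf n}h^0|_\Gamma=0$.

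A *solution* is a pair $(\rho,w)$ satisfying (1), with $w\in\mathbb E$, $\rho>0$ and $\rho-\rho^0\in W^1_pL_q\cap L_\infty W^1_q$. We write $X_t$ for the flow of $u$, and $(f\circ X)(t,y)=f(t,X_t(y))$. All constants may depend on $\Omega,p,q$ and the constitutive data.

**Theorem 1.** *Let $2<p<\infty$, $3<q<\infty$, $2/p+1/q\ne1$, and let $a_1,a_2,L,\delta>0$. There are $T=T(a_1,a_2,L,\delta)>0$ and $C=C(a_1,a_2)$ with the following property. Suppose that $(\rho^0,h^0)=\Psi(\rho^0_1,\dots,\rho^0_n)$, $w^0\in\mathcal I$, and*

$$a_1\le\rho_k^0\le a_2,\qquad \|\nabla(\rho_1^0,\dots,\rho_n^0)\|_q+\|w^0\|_{\mathcal I}\le L .$$

*Then (1) has exactly one solution on $(0,T)$. It satisfies*

$$\|w\|_{\mathbb W}+\|\nabla\rho\|_{L_\infty L_q}+\|\partial_t\rho\|_{\mathbb F}+\|\rho\circ X-\rho^0\|_{W^1_pW^1_q}\le CL,$$

$$a_1\le\rho\le na_2+a_1,\qquad\int_0^T\|\nabla u\|_\infty\,dt\le\delta .$$

The main theorem of [1] is the case $2/p+3/q<1$, with one clarification. The $W^1_pW^1_q$ bound is printed there for $\rho-\rho^0$, but it is proved for the Lagrangian density $\rho\circ X-\rho^0$. The authors state it in the Lagrangian form in their two-species paper [2]. Section 7 derives the full Lagrangian statement and shows that the Eulerian reading of this one bound is false.

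### 1.2 Previous proofs

The normal form comes from Giovangigli [4], who treated smooth solutions in the whole space. For boundary value problems in maximal regularity classes, I know of two approaches.

* **Piasecki, Shibata and Zatorska [1, 2]** pass to Lagrangian coordinates. This makes the Neumann condition inhomogeneous and nonlinear, and requires product estimates in $H^{1/2}_p(\mathbb R;L_q)$. They use maximal regularity for the linearized compressible Navier–Stokes system. They also need a separate paper [3] on $\mathcal R$-bounded solution operators for the cross-diffusion system.
* **Bothe and Druet [5]**, and Druet [6] with temperature, allow general free energies. Following Solonnikov [7], they stay in Eulerian coordinates and contract in a weaker norm. They assume a bounded domain, $p=q$ and a $C^2$ mobility matrix, so their results do not contain the theorem of [1].

### 1.3 What is new

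We use the Eulerian scheme of [5, 7]. Contraction in a weak norm (see also Kato [8]), freezing of coefficients and the method of continuity are classical. The simplification has two sources.

1. **We localize in the range of the coefficients.** A finite cover of this range suffices even on an unbounded domain, so $p\ne q$ causes no summation problem. The cover does not depend on $L$, which makes $C$ independent of $L$. Our cutoffs preserve the Neumann condition, so no boundary data appear. The resulting Section 3 replaces both linear theorems used in [1].
2. **One weighted $L_2$ inequality replaces all difference estimates.** It works on unbounded domains and needs only Lipschitz coefficients.

The proof also gives a larger range of exponents. In addition, it removes the alternative "$\Omega$ is bounded or $D$ has a special form", under which [1] proves that $B$ is coercive.

## 2. Tools

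Let $\mathcal Lw=(\mu\Delta u+(\mu+\nu)\nabla\operatorname{div}u,\ \Delta h)$. The equation $\partial_tv-\mathcal Lv=f$ consists of the Dirichlet Lamé system and $n-1$ uncoupled scalar Neumann heat equations. We quote the following classical result, with $p,q$ as in Theorem 1.

**Theorem A.** *For $f\in\mathbb F$ and $w^0\in\mathcal I$, the problem $\partial_tv-\mathcal Lv=f$, $v(0)=w^0$ has a unique solution $v\in\mathbb E$. It satisfies $\|v\|_{\mathbb W}\le C(\|f\|_{\mathbb F}+\|w^0\|_{\mathcal I})$, with $C$ uniform for bounded $T$.*

For $p=q$ this goes back to Solonnikov [9], and maximal regularity does not depend on $p$ [10]. For uniform domains, see [11] for the Lamé system, and [12, §3.1] with [13] for the heat equation. The identification of the trace space with $\mathcal I$ is Grisvard's interpolation theorem; see [12, §3.2]. Uniformity in $T$ follows by extending $f$ by zero.

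From now on $T\le1$ and $\alpha=1-3/q$. The Gagliardo–Nirenberg and Morrey inequalities read

$$\|f\|_\infty\le C\|f\|_q^{\alpha}\|f\|_{W^1_q}^{1-\alpha},\qquad |f(x)-f(y)|\le C(\|f\|_\infty+\|\nabla f\|_q)|x-y|^\alpha.\tag{2}$$

Apply the first to $v$ and $\nabla v$, and use Hölder's inequality in time. This gives

$$\|v\|_{L_pW^1_\infty}\le CT^{\alpha/p}\|v\|_{\mathbb W}.\tag{3}$$

**Lemma 2.** *The map $\Psi$ is a diffeomorphism from $(0,\infty)^n$ onto $\mathcal O=(0,\infty)\times\mathbb R^{n-1}$. Hence $P,g,R,B$ are locally Lipschitz functions of $z\in\mathcal O$. The matrices $R$ and $B$ are symmetric and positive definite, and $\mathrm dP=(\rho/\Sigma)\,\mathrm d\rho+g\cdot\mathrm dh$.*

*Proof.* Write $\rho_1=e^{m_1s}$, so that $\rho_{k+1}=e^{m_{k+1}(s+h_k)}$. For fixed $h$, the sum $\rho$ increases from $0$ to $\infty$ as a function of $s$, with derivative $\Sigma>0$. So $\Psi$ has a smooth inverse. The formula for $\mathrm dP$ follows by eliminating $\mathrm ds$ from

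$$\mathrm d\rho=\Sigma\,\mathrm ds+\sum c_k\,\mathrm dh_k,\qquad \mathrm dP=\rho\,\mathrm ds+\sum\rho_{k+1}\,\mathrm dh_k .$$

Let $\xi\ne0$. Since $\sum c_k<\Sigma$, Cauchy–Schwarz gives $(\sum c_k\xi_k)^2<\Sigma\sum c_k\xi_k^2$, that is, $\xi\cdot R\xi>0$. The vector $\xi'=(0,\rho_2\xi_1,\dots,\rho_n\xi_{n-1})$ is not in $\ker D$, so $\xi\cdot B\xi=P^{-1}\xi'\cdot D\xi'>0$. ∎

In particular, $R$ and $B$ are uniformly positive definite on compact subsets of $\mathcal O$.

## 3. The linear parabolic problem

**Lemma 3.** *For $E\subset\overline\Omega$ and small $r>0$ there is $\chi\in C^2(\overline\Omega;[0,1])$ such that $\chi=1$ on $E$, $\chi=0$ where $\operatorname{dist}(\cdot,E)\ge4r$, $\partial_{\mathbf n}\chi=0$ on $\Gamma$, and $\|\chi\|_{C^2}\le C(r)$ independently of $E$.*

*Proof.* Mollify the indicator function of $\{x\in\mathbb R^3:\operatorname{dist}(x,E)<2r\}$ at scale $r$. The result $\phi$ equals $1$ within distance $r$ of $E$ and vanishes at distance $\ge3r$.

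Since $\Omega$ is uniformly $C^3$, the function $d=\operatorname{dist}(\cdot,\Gamma)$ is $C^3$, with bounded derivatives, in a collar of fixed width. Take $r$ smaller than this width. Fix $\zeta\in C_c^\infty(-1,1)$ with $\zeta(0)=0$, $\zeta'(0)=1$ and $|\zeta|\le1$, and put

$$\pi(x)=x-r\,\zeta(d(x)/r)\,\nabla d(x).$$

Then $|\pi(x)-x|\le r$. On $\Gamma$ we have $\nabla d=-\mathbf n$, so $\partial_{\mathbf n}\pi=\mathbf n-\mathbf n=0$. Take $\chi=\phi\circ\pi$. ∎

Multiplication by such a $\chi$ maps $\mathbb E$ into itself.

Call a matrix *admissible* if it has the form $\operatorname{diag}(\beta I_3,A')$, where $\beta>0$ and $A'$ is a real diagonalizable matrix of size $n-1$ with positive eigenvalues.

**Proposition 4.** *Let $\mathcal K$ be a compact set of admissible matrices and let $\Lambda>0$. There are $C_*=C_*(\mathcal K)$ and $T_*=T_*(\mathcal K,\Lambda)>0$ such that the following holds for $T\le T_*$. Let $A:[0,T]\times\overline\Omega\to\mathcal K$ be continuous, let $b=(b_1,b_2,b_3)$ be matrix fields, and suppose that*

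$$|A(t,x)-A(0,y)|\le\Lambda(t^{\alpha/2}+|x-y|^\alpha),\qquad\|b\|_{L_\infty L_q}\le\Lambda.$$

*Then for $f\in\mathbb F$ and $w^0\in\mathcal I$ the problem*

$$\mathcal Qv:=\partial_tv-A\mathcal Lv-b\cdot\nabla v=f,\qquad v(0)=w^0$$

*has a unique solution $v\in\mathbb E$, and $\|v\|_{\mathbb W}\le C_*(\|f\|_{\mathbb F}+\|w^0\|_{\mathcal I})$.*

*Proof.* The segment from $I$ to an admissible matrix consists of admissible matrices. Enlarging $\mathcal K$, we may therefore assume that it is star-shaped about $I$. Let $\mathbb E_0=\{v\in\mathbb E:v(0)=0\}$.

*Constant coefficients.* Fix $A_0\in\mathcal K$. A constant linear change of $h$ diagonalizes $A_0$ and preserves the Neumann condition. After rescaling time in each of the uncoupled problems, Theorem A gives

$$\|v\|_{\mathbb W}+\|\mathcal Lv\|_{\mathbb F}\le C(A_0)\|(\partial_t-A_0\mathcal L)v\|_{\mathbb F}\qquad(v\in\mathbb E_0,\ T\le1).\tag{4}$$

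*A finite cover.* By compactness, $\mathcal K$ is covered by finitely many open balls in the operator norm, with centres $A_j$ and radii $1/(2C_j)$, where $C_j=C(A_j)$. This cover depends only on $\mathcal K$. The relatively open sets

$$E_j=\{x\in\overline\Omega:|A(0,x)-A_j|<1/(2C_j)\}$$

cover $\overline\Omega$. Choose $r$ and $T_*$ so small that $\Lambda(T_*^{\alpha/2}+(4r)^\alpha)\le\min_j1/(2C_j)$. Let $\chi_j$ be the cutoff of Lemma 3 for $E_j$. Then $|A-A_j|\le1/C_j$ wherever $\chi_j\neq0$.

*The estimate.* For $v\in\mathbb E_0$ we have $\chi_jv\in\mathbb E_0$ and

$$(\partial_t-A_j\mathcal L)(\chi_jv)=\chi_j\mathcal Qv+\chi_j\,b\cdot\nabla v-A[\mathcal L,\chi_j]v+(A-A_j)\mathcal L(\chi_jv).$$

Insert this in (4). The last term contributes at most $\|\mathcal L(\chi_jv)\|_{\mathbb F}$, which cancels against the left side. The commutator has order one, so its norm is at most $C(r)T^{1/p}\|v\|_{\mathbb W}$. By (3), $\|b\cdot\nabla v\|_{\mathbb F}\le C\Lambda T^{\alpha/p}\|v\|_{\mathbb W}$.

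On $E_j$, the functions $v$ and $\chi_jv$ agree together with their derivatives. Hence

$$\|v\|_{\mathbb W}\le\sum_j\|\chi_jv\|_{\mathbb W}\le\Big(\sum_jC_j\Big)\Big(\|\mathcal Qv\|_{\mathbb F}+C(\mathcal K,\Lambda)T^{\alpha/p}\|v\|_{\mathbb W}\Big).$$

After decreasing $T_*$, we obtain $\|v\|_{\mathbb W}\le2(\sum_jC_j)\|\mathcal Qv\|_{\mathbb F}$.

*Existence.* For $0\le s\le1$, the coefficients $((1-s)I+sA,\ sb)$ satisfy the same hypotheses, and hence the same estimate. At $s=0$ the operator maps $\mathbb E_0$ onto $\mathbb F$, by Theorem A. By the method of continuity, so does $\mathcal Q$.

For general $w^0$, subtract the solution $v_0$ of Theorem A with data $(0,w^0)$. Once $\Lambda T_*^{\alpha/p}\le1$, it satisfies $\|v_0\|_{\mathbb W}+\|\mathcal Qv_0\|_{\mathbb F}\le C(\mathcal K)\|w^0\|_{\mathcal I}$. ∎

## 4. The continuity equation

**Lemma 5.** *Let $\rho^0$ be as in Theorem 1, and let $(u,h)\in\mathbb E$ with $\|u\|_{L_pW^1_\infty}\le\ell$. The continuity equation with initial value $\rho^0$ has a unique solution with $\rho-\rho^0\in W^1_pL_q\cap L_\infty W^1_q$. It lies between two positive constants, and*

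$$\|\nabla\rho\|_{L_\infty L_q}+\|\partial_t\rho\|_{\mathbb F}+\|\rho\circ X-\rho^0\|_{W^1_pW^1_q}\le C(\ell,a_2)\big(\|\nabla\rho^0\|_q+\|u\|_{L_pW^2_q}\big).$$

*Proof.* Extended by zero, $u$ is bounded and belongs to $L_1(0,T;\operatorname{Lip}(\mathbb R^3))$. Its flow fixes the complement of $\Omega$. So $X_t$ maps $\Omega$ onto itself, and $X_t^{\pm1}$ have Lipschitz constants at most $e^\ell$.

The map $(t,y)\mapsto(t,X_t(y))$ is bi-Lipschitz, so the Sobolev chain rule applies. With $\eta=\rho\circ X$ and $\theta=(\operatorname{div}u)\circ X$, the continuity equation is equivalent to $\partial_t\eta=-\theta\eta$. Its unique solution is

$$\eta=\rho^0\exp\Big(-\int_0^t\theta\,ds\Big).$$

We have $\|\theta\|_{L_pL_\infty}\le C$ and $\|\theta\|_{L_pW^1_q}\le C\|u\|_{L_pW^2_q}$. Thus $\eta$ lies between positive constants, and $|\nabla\eta|\le C(|\nabla\rho^0|+\int_0^t|\nabla\theta|\,ds)$. This bounds $\nabla\eta$ and $\nabla\rho$ in $L_\infty L_q$. The remaining bounds follow from

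$$\partial_t\eta=-\theta\eta,\qquad\nabla\partial_t\eta=-\theta\nabla\eta-\eta\nabla\theta,\qquad\partial_t\rho=-u\cdot\nabla\rho-\rho\operatorname{div}u,$$

together with $L_pL_\infty\cdot L_\infty L_q\subset\mathbb F$. ∎

## 5. The iteration and its energy estimate

Define

$$M(z)=\operatorname{diag}(\rho I_3,R(z)),\qquad S(z)\nabla w=\big(\mu\nabla u+(\mu+\nu)(\operatorname{div}u)I_3,\ B(z)\nabla h\big),$$

$$G(z,u)\nabla w=M(z)(u\cdot\nabla)w+(0,\ g(z)\operatorname{div}u).$$

The coefficients $M,S,G$ are locally Lipschitz. On compact subsets of $\mathcal O$, both $M$ and $S$ are uniformly positive definite.

Given $w=(u,h)\in\mathbb E$, we first find $\rho$ and then $v\in\mathbb E$ from

$$\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad z=(\rho,h),\\
&M(z)\partial_tv-\operatorname{div}(S(z)\nabla v)=-(\nabla P(z),0)-G(z,u)\nabla w.
\end{aligned}\tag{5}$$

System (1) is (5) with $v=w$.

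We measure differences with the weight $\omega(x)=e^{-|x|}$:

$$[f]_0=\|\omega f\|_2,\qquad[f]_1^2=[f]_0^2+[\nabla f]_0^2,\qquad N(f)^2=\sup_{t\le T}\,[f]_0^2+\int_0^T[f]_1^2\,dt .$$

Since $[f]_0\le C\|f\|_q$, the norm $N$ is finite on $\mathbb W$. Hölder's inequality, the embedding $W^1_2\subset L_{2q/(q-2)}$ and $|\nabla\omega|\le\omega$ give

$$[\varphi f]_0\le C\|\varphi\|_q\,[f]_1.\tag{6}$$

**Lemma 6.** *Let $(\rho,w,v)$ and $(\tilde\rho,\tilde w,\tilde v)$ satisfy (5), with $\rho(0)=\tilde\rho(0)$ and $v(0)=\tilde v(0)$. Suppose that $z$ and $\tilde z$ take values in a compact convex set $K\subset\mathcal O$, and that both triples satisfy*

$$\|w\|_{\mathbb W}+\|v\|_{\mathbb W}+\|\nabla\rho\|_{L_\infty L_q}+\|\partial_t\rho\|_{\mathbb F}\le\Lambda.$$

*There is $T_0(K,\Lambda)>0$ such that $N(v-\tilde v)\le\frac12N(w-\tilde w)$ if $T\le T_0$.*

*Proof.* Constants depend on $K$ and $\Lambda$ only. Put

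$$\sigma=\rho-\tilde\rho,\qquad W=w-\tilde w,\qquad V=v-\tilde v,\qquad Z=|\sigma|+|W|,$$

$$\kappa(t)=1+\|(w,\tilde w,\tilde v)\|_{W^1_\infty}+\|\partial_tz\|_q+\|\partial_t\tilde v\|_q .$$

Then $\|\kappa\|_{L_p(0,T)}\le C$, so $\|\kappa\|_{L_2(0,T)}\le CT^{1/2-1/p}$. Also $|u|,|\tilde u|\le C$. The decay of $\omega$ justifies the integrations by parts below.

*The density.* We have

$$\partial_t\sigma+\operatorname{div}(\sigma u)=-\tilde\rho\operatorname{div}(u-\tilde u)-(u-\tilde u)\cdot\nabla\tilde\rho .$$

By (6), the right side has $[\,\cdot\,]_0$-norm at most $C[W]_1$. Multiply by $\omega^2\sigma$ and use

$$\int\omega^2\sigma\operatorname{div}(\sigma u)=\tfrac12\int\sigma^2(\omega^2\operatorname{div}u-u\cdot\nabla\omega^2).$$

This gives $\frac d{dt}[\sigma]_0^2\le C\kappa[\sigma]_0^2+C[W]_1^2$. By Gronwall's lemma,

$$\sup_t\,[Z]_0\le CN(W).\tag{7}$$

*The parabolic part.* Write $M=M(z)$, $\tilde M=M(\tilde z)$, and so on. Then

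$$M\partial_tV-\operatorname{div}(S\nabla V+F_1)=F_0,$$

where

$$F_1=(S-\tilde S)\nabla\tilde v-((P-\tilde P)I_3,0),\qquad F_0=-(M-\tilde M)\partial_t\tilde v-(G-\tilde G)\nabla\tilde w-G\nabla W.$$

Lipschitz continuity of the coefficients gives the pointwise bounds

$$|F_1|\le C\kappa Z,\qquad|F_0|\le C(|\partial_t\tilde v|+\kappa)Z+C|\nabla W|,\qquad|\partial_tM|\le C|\partial_tz| .$$

Test the equation with $\omega^2V$. There is no boundary term. Indeed, the velocity component of $V$ vanishes on $\Gamma$. The $h$-component of the flux $S\nabla V+F_1$ is that of $S\nabla v-\tilde S\nabla\tilde v$, whose normal trace is zero. Therefore

$$\begin{aligned}
\frac12\frac d{dt}\int\omega^2V\cdot MV+\int\omega^2\nabla V:S\nabla V
={}&\int\omega^2\big(\tfrac12(\partial_tM)V+F_0\big)\cdot V\\
&-\int F_1:\nabla(\omega^2V)-\int S\nabla V:(V\otimes\nabla\omega^2).
\end{aligned}$$

By (6), $[(|\partial_tz|+|\partial_t\tilde v|)V]_0\le C\kappa[V]_1$. Apply Cauchy–Schwarz, and add a multiple of $[V]_0^2$ to both sides. For some $c>0$ we get

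$$\frac d{dt}\int\omega^2V\cdot MV+c[V]_1^2\le C\kappa\,([V]_0+[Z]_0)[V]_1+C[W]_1[V]_0 .$$

Integrating in time and using $V(0)=0$ and (7), we find

$$N(V)^2\le CT^{1/2-1/p}\big(N(V)+N(W)\big)N(V).$$

Since $p>2$, we can choose $T_0$ with $CT_0^{1/2-1/p}\le1/3$. ∎

## 6. Proof of Theorem 1

The data satisfy $na_1\le\rho^0\le na_2$ and $|h^0|\le H$, with $H=H(a_1,a_2)$. Put

$$K=[a_1,\,na_2+a_1]\times\{|h|\le H+1\},\qquad A(z)=\operatorname{diag}(\rho^{-1}I_3,\ R^{-1}B).$$

The matrix $A(z)$ is admissible, because $R^{-1}B$ is similar to the symmetric positive definite matrix $R^{-1/2}BR^{-1/2}$. Let $C_*$ be the constant of Proposition 4 for $\mathcal K=A(K)\cup\{I\}$. It does not depend on $L$ or $\delta$. Define

$$\mathbb B=\{w\in\mathbb E:\ w(0)=w^0,\ \|w\|_{\mathbb W}\le2C_*L\}.$$

Below, $\Lambda$ denotes constants depending only on $a_1,a_2,L$. We decrease $T$ finitely many times, depending only on $a_1,a_2,L,\delta$.

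**Step 1: $(\mathbb B,N)$ is a nonempty complete metric space.** It is nonempty by Proposition 4 with $A=I$, $b=0$ and $f=0$.

An $N$-Cauchy sequence in $\mathbb B$ has an $N$-limit $w$, with $w(0)=w^0$. A subsequence converges to $w$ weakly in $W^1_pL_q\cap L_pW^2_q$ and weakly-$*$ in $L_\infty W^1_q$. The boundary conditions and the norm bound pass to this limit, so $w\in\mathbb B$.

**Step 2: (5) defines a map $w\mapsto v$ of $\mathbb B$ into itself.** Let $w\in\mathbb B$. For small $T$, (3) gives

$$\|w\|_{L_pW^1_\infty}\le\min(1,\delta).\tag{8}$$

Lemma 5 with $\ell=1$ provides $\rho$, and $z=(\rho,h)$ satisfies $\|\nabla z\|_{L_\infty L_q}+\|\partial_tz\|_{\mathbb F}\le\Lambda$. Hence $\|z(t)-z(0)\|_q\le\Lambda t^{1/2}$ and $\|z(t)-z(0)\|_{W^1_q}\le\Lambda$. By (2),

$$|z(t,x)-z(0,y)|\le\Lambda(t^{\alpha/2}+|x-y|^\alpha).\tag{9}$$

The values of $z(0)$ lie at distance at least $\min(a_1,1)$ from the complement of $K$. So, for small $T$, the function $z$ takes values in $K$.

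Multiplied by $M^{-1}$, the equation for $v$ becomes $\partial_tv-A(z)\mathcal Lv-b\cdot\nabla v=f$, where

$$b_i=\operatorname{diag}\big(0,\ R^{-1}\partial_i[B(z)]\big),\qquad f=-M^{-1}\big((\nabla P(z),0)+G\nabla w\big).$$

We have $|b|\le\Lambda|\nabla z|$ and $|f|\le\Lambda(|\nabla z|+|\nabla w|)$. Thus $\|b\|_{L_\infty L_q}\le\Lambda$, and $\|f\|_{\mathbb F}\le\Lambda T^{1/p}\le L$ for small $T$. By (9), Proposition 4 applies for small $T$. It gives a unique $v\in\mathbb E$ with $v(0)=w^0$, and $\|v\|_{\mathbb W}\le2C_*L$.

**Step 3: existence and estimates.** By Lemma 6, the map $w\mapsto v$ is a contraction of $(\mathbb B,N)$ for small $T$. Its fixed point solves (1). The bound by $CL$ follows from $w\in\mathbb B$ and Lemma 5 with $\ell=1$. The pointwise bounds on $\rho$ hold because $z\in K$. The bound by $\delta$ follows from (8).

**Step 4: uniqueness.** Take any two solutions with the same data. Their densities lie between positive constants by Lemma 5, and their $h$-components are bounded. So they satisfy the hypotheses of Lemma 6 for some $K$ and $\Lambda$, with $v=w$ and $\tilde v=\tilde w$.

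By that lemma and (7), they coincide up to time $\min(T,T_0)$. The same $K$ and $\Lambda$ serve on every subinterval, so finitely many repetitions cover $[0,T]$. ∎

## 7. Comparison with the Lagrangian statement

This section is not used in the proof of Theorem 1.

**The Lagrangian form.** The matrix $\nabla X$ solves the linear equation $\partial_t\nabla X=((\nabla u)\circ X)\nabla X$. The coefficient has norm at most $CLT^{1-1/p}$ in $L_1W^1_q$, and $W^1_q$ is a Banach algebra. Hence $\|\nabla X-I\|_{L_\infty W^1_q}\le1$ for small $T$. The chain rule gives

$$\partial_t(w\circ X)=(\partial_tw+u\cdot\nabla w)\circ X,\qquad|\nabla^2(w\circ X)|\le C|\nabla^2w|\circ X+C\|\nabla w\|_\infty|\nabla^2X| .$$

With (8), this yields $\|w\circ X\|_{\mathbb W}\le CL$ and $\int_0^T\|\nabla(u\circ X)\|_\infty\,dt\le e\delta$. Since $\delta$ is arbitrary, $(\rho\circ X,w\circ X)$ satisfies all the Lagrangian estimates of [1, 2].

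Conversely, take a solution in their Lagrangian class, with velocity $\bar u$ and $\int_0^T\|\nabla\bar u\|_\infty\,dt<1$. Then $X_t=\mathrm{id}+\int_0^t\bar u\,ds$ is a bi-Lipschitz map of $\Omega$ onto itself. Its second derivatives, and hence those of its inverse, lie in $L_\infty L_q$. The same chain rule, applied to $X^{-1}$, produces a solution in our sense. So uniqueness also holds in the Lagrangian class.

**The bound for $\rho\circ X-\rho^0$ fails for $\rho-\rho^0$.** Assume $0\in\Omega$, and let $0\le\phi\in C_c^\infty(\Omega)$ equal $1$ near $0$. The data

$$u^0=\phi e_1,\qquad h^0=0,\qquad\rho^0=1+\phi\,|x|^{\alpha+1/2}$$

satisfy the hypotheses of Theorem 1 for suitable $a_1,a_2,L$. Suppose that $\rho-\rho^0\in W^1_pW^1_q$ on some interval $(0,T)$. Then

$$\psi_t:=\rho^0\circ X_t-\rho^0=(\rho(t)\circ X_t-\rho^0)-(\rho(t)-\rho^0)\circ X_t$$

satisfies $\|\psi_t\|_{W^1_q}\le Ct^{1-1/p}$.

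Let $y_t=X_t^{-1}(0)$. Since $u$ is continuous and $u(0,0)=e_1$, we have $|y_t|/t\to1$ as $t\to0$. For small $t$, $\psi_t(0)\ge0$ and $\psi_t(y_t)=-|y_t|^{\alpha+1/2}$. By (2),

$$|y_t|^{\alpha+1/2}\le Ct^{1-1/p}|y_t|^\alpha .$$

This is impossible as $t\to0$, because $p>2$. So for every $p,q$ in Theorem 1, the $W^1_pW^1_q$ bound must be read along the flow.
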